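\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
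\title[Uniqueness and non-existence for Fock bundles]{Uniqueness holds and existence fails in the main flatness conjecture for $\SL_n(\C)$-Fock bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatzimarkou recently showed that in rank $n\geq3$ either the existence part or the uniqueness part of the main flatness conjecture for Fock bundles is false. We settle both parts. Uniqueness holds for every $\SL_n(\C)$-Fock bundle, while for each $n\geq 3$ existence fails on a nonempty open set of Fock fields. We also show that some Hitchin representations are not the holonomy of any solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a closed connected surface of genus $g\geq2$. Hitchin \cite{Hit} used Higgs bundles to single out a component of the $\mathrm{PSL}_n(\R)$-character variety of $\Sigma$ that generalizes Teichm\"uller space. His parametrization depends on a choice of complex structure. Fock and Thomas \cite{FT} conjectured that higher complex structures give a parametrization free of this choice, and Nolte \cite{No} confirmed this for $n=3$.

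Kydonakis, Reid and Thomas \cite{KRT} encoded higher complex structures as Fock bundles $(E,b,v,\Phi)$. To a compatible Hermitian metric $h$ satisfying an open condition, here called strong positivity, they attached a connection $D+\Phi+\Phi^{*}$. We call $h$ flat when this connection is flat. Their approach to the Fock--Thomas conjecture rests on the following statement. It is quoted in \cite{Ch} as \cite[Conjecture 4.14]{KRT}; the current arXiv version of \cite{KRT} poses it as a question.

\begin{conjecture}[The main flatness conjecture]\label{conj}
Every $\SL_n(\C)$-Fock bundle carries exactly one strongly positive flat compatible Hermitian metric.
\end{conjecture}

It is proved in \cite{KRT} that solutions exist near the Fuchsian locus and are locally unique. Chatzimarkou \cite{Ch} showed that Conjecture \ref{conj} is false for $n\geq3$. From a ray of cyclic Higgs bundles she built Fock fields $\Phi_t$ with flat metrics $h_t$, which stop being strongly positive at a finite time $t_*$, the positivity wall. Her main theorem \cite[Theorem 1.2]{Ch} is a dichotomy: either $\Phi_{t_*}$ has no solution, or $\Phi_t$ has two solutions for $t$ slightly below $t_*$. This leaves each half of the conjecture undecided on its own.

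In this paper we decide both halves. Call a metric \emph{semipositive} if it satisfies the non-strict form of the inequality defining strong positivity.

\begin{theorem}\label{thmA}
Let $n\geq2$. An $\SL_n(\C)$-Fock bundle with a strongly positive flat compatible metric has no other semipositive flat compatible metric. In particular, the uniqueness part of Conjecture \ref{conj} is true.
\end{theorem}

\begin{theorem}\label{thmB}
Let $n\geq3$. Fix a complex structure on $\Sigma$ and a holomorphic $n$-differential $q_n\not\equiv0$, and let $(\Phi_t,h_t)$ be the associated cyclic family.
\begin{enumerate}[label=\roman*)]
\item For $0\leq t<t_*$, the only strongly positive flat compatible metric of $\Phi_t$ is $h_t$.
\item The field $\Phi_{t_*}$ has no strongly positive flat compatible metric.
\item In the space of all Fock fields on $(E,b,v)$, with the $C^2$ topology, there is a nonempty open set of fields that have no semipositive flat compatible metric.
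\end{enumerate}
\end{theorem}

So the first alternative of \cite{Ch} always occurs and the second never does. By iii), the conjecture is not repaired by restricting to generic Fock bundles or by admitting metrics on the wall. One might still hope that the Fock bundles which do have a solution are enough to reach the whole Hitchin component. This is false as well. For a representation $\rho$ of $\pi_1\Sigma$, let $\ell_\rho(\gamma)$ be the logarithm of the ratio of the largest to the smallest modulus of an eigenvalue of $\rho(\gamma)$, and let
\[
\ent(\rho)=\limsup_{R\to\infty}\frac1R\log\#\{\text{conjugacy classes }[\gamma]:\ell_\rho(\gamma)<R\}.
\]

\begin{theorem}\label{thmC}
The holonomy $\rho$ of a semipositive flat compatible metric on any $\SL_n(\C)$-Fock bundle satisfies $\ent(\rho)\geq\frac12n^{-5/2}$. Consequently, for every $n\geq3$ and $g\geq2$ there are Hitchin representations that are not the holonomy of any such metric.
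\end{theorem}

Our approach starts as in the uniqueness proofs of Donaldson \cite{Do} and Simpson \cite{Si}: we pair the difference of the equations for $h_0$ and $h_1=h_0e^\eta$ with $\eta$. The linearized operator of \cite{KRT} is positive at strongly positive metrics, but nothing guarantees that the segment $h_0e^{s\eta}$ consists of such metrics. We therefore use positivity at the two endpoints only. The curvature term is handled by interpolation between two Hilbert norms, in the manner of Donoghue \cite{Don}. For the commutator term we write
\[
x(e^x-1)=(1+e^x)\,x\tanh(x/2)
\]
and use the classical fact that $x\tanh(x/2)$ is an integral of the functions $|e^{i\tau x}-1|^2$ against a positive measure (see \cite{PY}). This reduces the term to positivity of $h_0$ and $h_1$ tested on the unitary matrices $e^{i\tau\eta}$. The resulting inequality is quantitative, and gives Theorem \ref{thmB} when applied to the family of \cite{Ch}. Theorem \ref{thmC} comes from a Chern--Weil area bound together with theorems of Katok \cite{Ka} and Zhang \cite{Zh}.

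\section{Preliminaries}

\subsection{Basic notions}
Let $E\to\Sigma$ be a smooth complex vector bundle of rank $n$, with a volume form $v$ and a symmetric bilinear form $b$ of determinant $1$. Write $\End E=\fk\oplus\fm$, where $\fk$ consists of the $b$-antisymmetric endomorphisms and $\fm$ of the $b$-symmetric ones.

A Hermitian metric $h$ of determinant $1$ is \emph{compatible} if the $h$-adjoint commutes with the $b$-transpose. Equivalently, $h(y,y')=b(y,\overline{y'})$ for a real structure on $E$, so that there are local frames orthonormal for both $b$ and $h$. All Hermitian metrics below are smooth and compatible, and $|X|^2=\Tr(XX^*)$.

Given two such metrics, the matrix of $h_1$ in a frame orthonormal for $b$ and $h_0$ is positive definite and complex orthogonal. Hence
\[
h_1=h_0e^\eta:=h_0(e^\eta\,\cdot\,,\cdot)
\]
for a unique smooth $h_0$-Hermitian section $\eta$ of $\fk$. The conjecture is stated in \cite{Ch} by fixing $h_0$ and conjugating $\Phi$. The two forms are equivalent, since $e^{\eta/2}$ carries $(\Phi,h_1)$ to $(e^{\eta/2}\Phi e^{-\eta/2},h_0)$.

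\subsection{Fock bundles and positivity}
\begin{definition}[\cite{KRT}]
A \emph{Fock field} is a form $\Phi\in\Omega^1(\Sigma,\fm)$ such that $\Phi\wedge\Phi=0$ and $\Phi(\xi)$ is principal nilpotent for every real tangent vector $\xi\neq0$. The quadruple $(E,b,v,\Phi)$ is an \emph{$\SL_n(\C)$-Fock bundle}.
\end{definition}

A Fock field induces a complex structure on $\Sigma$, which depends continuously on $\Phi$; see \cite{KRT} or \cite[\S2.2]{Ch}. It is characterized by the property that, in a holomorphic coordinate,
\[
\Phi=A\,dz+B\,d\bar z,\qquad A\text{ principal nilpotent},\qquad B=\sum_{m=2}^{n-1}\mu_{m+1}A^m .
\]
We orient $\Sigma$ by this structure, put $\omega=i\,dz\wedge d\bar z$, and write $1$-forms as $\alpha=\alpha'dz+\alpha''d\bar z$.

The kernel of $\ad A$ is $\C[A]\subset\fm$, and its image is the orthogonal of $\C[A]$ for the trace form. This has three consequences.
\begin{itemize}
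\item The map $\ad A$ is injective on $\fk$.
\item It sends $\fm$ onto $\fk$.
\item In a frame where $A$ is strictly lower triangular, every strictly lower triangular matrix has the form $[A,X]$, and every such $X$ is lower triangular. (Count dimensions.)
\end{itemize}
Define an operator $C$ on $\End E$ by
\[
CY=\sum_{m=2}^{n-1}\mu_{m+1}\sum_{j+k=m-1}A^jYA^k .
\]
It preserves $\fk$ and satisfies $C[A,X]=[A,CX]=[B,X]$. For every $\End E$-valued $1$-form $\alpha$ we then have
\begin{equation}\label{wedge}
[\alpha\wedge\Phi]=\big([A,\alpha'']-[B,\alpha']\big)\,dz\wedge d\bar z=[A,\alpha''-C\alpha']\,dz\wedge d\bar z .
\end{equation}

For a metric $h$, define two functions on $\Sigma$ by
\[
\W=\sup_{[A,X]\neq0}\frac{|[B,X]|^2}{|[A,X]|^2},\qquad
\V=\sup_{0\neq Y\in\fk}\frac{|CY|^2}{|Y|^2}.
\]
They do not depend on the coordinate. Since $\ad A$ has constant rank, their values at $p$ depend continuously on $(\Phi(p),h(p))$. Since $\fk=[A,\fm]$, we have $\V\leq\W$.

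\begin{definition}
The metric $h$ is \emph{strongly positive} if $\W<1$ on $\Sigma$, and \emph{semipositive} if $\W\leq1$ on $\Sigma$.
\end{definition}

The first notion is that of \cite[\S2.2]{Ch}, called positivity in \cite{KRT}. The second says that the Hermitian form
\[
T(X)=|[A,X]|^2-|[B,X]|^2
\]
is positive semidefinite on $\End E$.

\subsection{Adapted connections}
A connection $D$ is \emph{adapted} to $(\Phi,h)$ if it preserves $b$ and $h$ and $d_D\Phi=0$. The curvature of $D+\Phi+\Phi^*$ is then
\[
\M=F_D+[\Phi\wedge\Phi^*]=F_D+\big([A,A^*]-[B,B^*]\big)\,dz\wedge d\bar z .
\]
We call $h$ \emph{flat} if $\M=0$ for some adapted connection. The next lemma is the filling theorem of \cite{KRT}, under a weaker hypothesis that we need at the wall.

\begin{lemma}\label{filling}
If $\V<1$ on $\Sigma$, there is exactly one adapted connection. For fixed $h$, the resulting map $\Phi\mapsto\M_\Phi(h)$ is continuous from $C^2$ to $C^0$.
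\end{lemma}

\begin{proof}
Fix a connection $D^0$ preserving $b$ and $h$. In a local frame where $A$ and $B$ are strictly lower triangular, write $D^0=d+\gamma$. By \eqref{wedge},
\begin{equation}\label{dPhi}
d_{D^0}\Phi=\big(\partial_zB-\partial_{\bar z}A+[A,\gamma''-C\gamma']\big)\,dz\wedge d\bar z .
\end{equation}
The coefficient lies in the image of $\ad A$ and in $\fm$, so it equals $[A,X]$ for some $X\in\fk$. The connections preserving $b$ and $h$ are $D^0+\alpha$ with $\alpha'\in\fk$ and $\alpha''=-\alpha'^*$. Such a connection is adapted exactly when $\alpha'^*+C\alpha'=X$. Since $\V<1$, this real-linear equation has a unique solution.

Thus $\alpha$ is obtained from $-d_{D^0}\Phi$ by applying a left inverse of the injective real-linear map $\alpha\mapsto[\alpha\wedge\Phi]$. The least-squares left inverse at $p$ is a smooth function of $\Phi(p)$. So $\alpha$ is a smooth function of the $1$-jet of $\Phi$, and $\M$ is a smooth function of its $2$-jet.
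\end{proof}

\subsection{The cyclic family}\label{cyclic}
We recall the construction of \cite[\S2.5]{Ch}. Let $n\geq3$, fix a complex structure with canonical bundle $K$, and let $0\neq q_n\in H^0(K^n)$. Put $E=\bigoplus_{j=1}^nK^{(n+1-2j)/2}$, with its antidiagonal form $b$, and
\[
\Phi_F=\sum_{j=1}^{n-1}E_{j+1,j},\qquad \mathcal Q_t=tq_nE_{1n}\qquad(t\geq0).
\]
The Higgs field $\theta_t=\Phi_F+\mathcal Q_t$ is stable. Its harmonic metric $h_t$ is diagonal and compatible, and depends smoothly on $t$. The form
\[
\Phi_t=\Phi_F+\mathcal Q_t^{*_{h_t}}
\]
is a Fock field inducing the given complex structure. The Chern connection of $h_t$ is adapted, because $\Phi_F$ and $\mathcal Q_t$ are holomorphic. Since $\Phi_t+\Phi_t^*=\theta_t+\theta_t^*$, the metric $h_t$ is flat for $\Phi_t$.

In a unitary frame respecting the splitting, and with $q_n=f\,dz^n$,
\begin{equation}\label{weights}
A=\sum_{j=1}^{n-1} a_jE_{j+1,j},\qquad B=\beta E_{n1},\qquad |\beta a_1\cdots a_{n-1}|=t|f| .
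\end{equation}
The formula for $\W$ in the next lemma is \cite[Theorem 3.1]{Ch}, and the bound on $\V$ comes from the same computation.

\begin{lemma}\label{cycnorm}
For $(\Phi_t,h_t)$ we have $\W=\sum_j|\beta/a_j|^2$ and $\V\leq\max_j|\beta/a_j|^2$. In particular $\V<1$ wherever $\W\leq1$.
\end{lemma}

\begin{proof}
Let $Y=[A,X]$ and $Z=[B,X]$. The only entries of $Z$ that can be nonzero are
\[
Z_{n,j+1}=-\frac{\beta}{a_j}Y_{1j},\qquad Z_{j1}=-\frac\beta{a_j}Y_{j+1,n}\qquad(1\leq j<n)
\]
and
\[
Z_{n1}=\beta(X_{11}-X_{nn})=\sum_j\frac{\beta}{a_j}Y_{j+1,j}.
\]
No entry of $Y$ occurs twice, so Cauchy--Schwarz gives $\W\leq\sum_j|\beta/a_j|^2$. Equality holds for diagonal $X$ with $X_{jj}-X_{j+1,j+1}=|a_j|^{-2}$. If $X\in\fm$, then $X_{11}=X_{nn}$ and $Z_{n1}=0$, which gives the bound on $\V$. The last claim holds because the sum has $n-1\geq2$ terms.
\end{proof}

\section{Proof of uniqueness}

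In this section $\Phi$ is any Fock field, and $h_0$, $h_1=h_0e^\eta$ are metrics with adapted connections $D_0$, $D_1$. Subscripts $0$ and $1$ indicate the metric used. Both metrics give the same value of $|\eta|$.

At a point of $\Sigma$ we use an $h_0$-orthonormal basis in which $\eta=\operatorname{diag}(\eta_j)$, and we set
\[
x_{jk}=\eta_j-\eta_k,\qquad\lambda_{jk}=e^{x_{jk}},\qquad w_{jk}=|A_{jk}|^2-|B_{jk}|^2 .
\]
Then $|Y|_0^2=\sum|Y_{jk}|^2$ and $|Y|_1^2=\sum\lambda_{jk}|Y_{jk}|^2$. Let $\phi(x)=x/(1-e^{-x})$, with $\phi(0)=1$.

\subsection{A comparison identity}
Put $\alpha=D_1-D_0$. It takes values in $\fk$ and satisfies $[\alpha\wedge\Phi]=0$. By \eqref{wedge} and the injectivity of $\ad A$ on $\fk$,
\begin{equation}\label{graph}
\alpha''=C\alpha'.
\end{equation}

\begin{lemma}\label{identity}
We have $\displaystyle i\int_\Sigma\Tr\big(\eta(\M_1-\M_0)\big)=\int_\Sigma(\mathcal K+\mathcal P)\,\omega$, where
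\[
\mathcal K=\sum_{j,k}\phi(x_{jk})\big(|\alpha'_{jk}|^2-|\alpha''_{jk}|^2\big),\qquad
\mathcal P=\sum_{j,k}x_{jk}(e^{x_{jk}}-1)\,w_{jk}.
\]
\end{lemma}

\begin{proof}
Since $D_0$ preserves $h_0$ and $D_1$ preserves $h_1$, we have $D_0(e^\eta)=e^\eta\alpha+\alpha^{*_0}e^\eta$. The derivative of the exponential multiplies the $(j,k)$ entry by $(e^{\eta_j}-e^{\eta_k})/(\eta_j-\eta_k)$, read as $e^{\eta_j}$ when $\eta_j=\eta_k$. Therefore
\begin{equation}\label{Deta}
(D_0\eta)_{jk}=\phi(x_{jk})\,\alpha_{jk}+\phi(x_{kj})\,\overline{\alpha_{kj}} .
\end{equation}
From $F_{D_1}-F_{D_0}=d_{D_0}\alpha+\alpha\wedge\alpha$ we get
\[
\Tr\big(\eta(F_{D_1}-F_{D_0})\big)=d\Tr(\eta\alpha)-\Tr(D_0\eta\wedge\alpha)+\Tr(\eta\,\alpha\wedge\alpha).
\]
Because $\phi(x)-\phi(-x)=x$ and $\alpha_{jk}\wedge\alpha_{kj}$ is antisymmetric in $(j,k)$,
\[
\sum\phi(x_{jk})\,\alpha_{jk}\wedge\alpha_{kj}=\frac12\sum x_{jk}\,\alpha_{jk}\wedge\alpha_{kj}=\Tr(\eta\,\alpha\wedge\alpha).
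\]
Substituting \eqref{Deta}, we are left with
\[
\Tr\big(\eta(F_{D_1}-F_{D_0})\big)=d\Tr(\eta\alpha)+\sum\phi(x_{jk})\,\alpha_{jk}\wedge\overline{\alpha_{jk}}=d\Tr(\eta\alpha)+\mathcal K\,dz\wedge d\bar z .
\]
For $s=0,1$ we also have
\[
\Tr(\eta[A,A^{*_s}])=\Tr([\eta,A]A^{*_s})=\sum x_{jk}e^{sx_{jk}}|A_{jk}|^2,
\]
and likewise for $B$. These terms contribute $\mathcal P$, and Stokes' theorem finishes the proof.
\end{proof}

\subsection{The curvature term}
\begin{lemma}\label{kinetic}
If $\V_0\leq1$ and $\V_1\leq1$, then $\mathcal K\geq\frac1{64}(1-\V_0)\big|\partial_z|\eta|\big|^2$ almost everywhere.
\end{lemma}

\begin{proof}
For $s>0$ and $Y\in\fk$, consider the quadratic $K$-functional of interpolation theory,
\[
N_s(Y)=\min_{Y=Y^0+Y^1}\Big(|Y^0|_0^2+\frac1s|Y^1|_1^2\Big)=\sum\frac{\lambda_{jk}}{\lambda_{jk}+s}\,|Y_{jk}|^2 .
\]
The minimum is attained at $Y^0_{jk}=\frac{\lambda_{jk}}{\lambda_{jk}+s}Y_{jk}$. This $Y^0$ is a function of $\ad\eta$ applied to $Y$, so $Y^0$ and $Y^1$ lie in $\fk$. Using the decomposition $CY=CY^0+CY^1$ we obtain
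\begin{equation}\label{gain}
N_s(CY)\leq\V_0|Y^0|_0^2+\frac1s|Y^1|_1^2=N_s(Y)-(1-\V_0)\sum\frac{\lambda_{jk}^2}{(\lambda_{jk}+s)^2}|Y_{jk}|^2 .
\end{equation}
For $\lambda=e^x$ we have
\[
\int_0^\infty\frac{\lambda}{\lambda+s}\,\frac{ds}{1+s}=\phi(x),\qquad
\int_0^\infty\frac{\lambda^2}{(\lambda+s)^2}\,\frac{ds}{1+s}\geq\frac{\min(1,\lambda)}8\geq\frac18\,\frac{\lambda}{\lambda+1},
\]
where the inequality comes from the interval $0\leq s\leq\min(1,\lambda)$. By \eqref{graph} and \eqref{gain},
\[
\mathcal K=\int_0^\infty\big(N_s(\alpha')-N_s(C\alpha')\big)\frac{ds}{1+s}\geq\frac{1-\V_0}{8}\,N_1(\alpha').
\]

The function $|\eta|$ is Lipschitz, and its derivative vanishes almost everywhere on its zero set. By \eqref{Deta}, $\partial_z|\eta|^2=2\sum_j\eta_j\big(\alpha'_{jj}+\overline{\alpha''_{jj}}\big)$. Also $\sum_j|Y_{jj}|^2\leq2N_1(Y)$, and $N_1(\alpha'')\leq N_1(\alpha')$ by \eqref{gain}. Cauchy--Schwarz now gives $\big|\partial_z|\eta|\big|^2\leq8N_1(\alpha')$ almost everywhere.
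\end{proof}

\subsection{The commutator term}
Define
\[
G(\eta)=\sum_{j,k}x_{jk}\tanh(x_{jk}/2)\,|A_{jk}|^2 .
\]
This is nonnegative and vanishes only if $[A,\eta]=0$. Since $\eta\in\fk$, it vanishes only if $\eta=0$.

\begin{lemma}\label{potential}
If $\W_1\leq1$, then $\mathcal P\geq(1-\W_0)\,G(\eta)$. No assumption on $\W_0$ is needed.
\end{lemma}

\begin{proof}
Let $r_m=(2m+1)\pi$. We use the two formulas
\[
x\tanh(x/2)=\sum_{m\geq0}\frac{4x^2}{x^2+r_m^2},\qquad
\frac{x^2}{x^2+r^2}=r\int_0^\infty(1-\cos\tau x)\,e^{-r\tau}d\tau .
\]
Together they give
\begin{equation}\label{levy}
x\tanh(x/2)=\int_0^\infty|e^{i\tau x}-1|^2\,d\nu(\tau),\qquad d\nu=2\sum_{m\geq0}r_me^{-r_m\tau}\,d\tau .
\end{equation}
The $(j,k)$ entry of $[A,e^{i\tau\eta}]$ has modulus $|A_{jk}|\,|e^{i\tau x_{jk}}-1|$, and the same holds for $B$. Hence
\[
T_0(e^{i\tau\eta})+T_1(e^{i\tau\eta})=\sum_{j,k}(1+e^{x_{jk}})\,|e^{i\tau x_{jk}}-1|^2\,w_{jk}.
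\]
Since $(1+e^x)\,x\tanh(x/2)=x(e^x-1)$, integration against $\nu$ yields
\[
\mathcal P=\int_0^\infty\big(T_0(e^{i\tau\eta})+T_1(e^{i\tau\eta})\big)\,d\nu(\tau).
\]
Now $T_1\geq0$ and $T_0(X)\geq(1-\W_0)|[A,X]|_0^2$. Finally, $\int_0^\infty|[A,e^{i\tau\eta}]|_0^2\,d\nu=G(\eta)$ by \eqref{levy}.
\end{proof}

\subsection{The comparison inequality}
Since $\V_1\leq\W_1$, Lemmas \ref{identity}, \ref{kinetic} and \ref{potential} combine as follows.

\begin{theorem}\label{comparison}
If $\V_0\leq1$ on $\Sigma$ and $h_1$ is semipositive, then
\[
i\int_\Sigma\Tr\big(\eta(\M_1-\M_0)\big)\geq\int_\Sigma\Big(\frac{1-\V_0}{64}\,\big|\partial_z|\eta|\big|^2+(1-\W_0)\,G(\eta)\Big)\,\omega .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $h_0$ be strongly positive and flat, and let $h_1=h_0e^\eta$ be semipositive and flat. The left side in Theorem \ref{comparison} is zero, while $\V_0\leq\W_0<1$. Hence $G(\eta)\equiv0$, and so $\eta\equiv0$.
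\end{proof}

\section{Disproof of existence}

\subsection{Stability near the wall}
To pass beyond the wall we need a form of uniqueness that tolerates a slight failure of both positivity and flatness. Fix a background Riemannian metric on $\Sigma$, used for norms of forms and integrals of functions.

\begin{proposition}\label{stability}
Let $(\Phi_\circ,h_\circ)$ satisfy $\V<1$ and $\W\leq1$ on $\Sigma$, with $\W<1$ at some point. Then there are constants $c,\varepsilon_0>0$ and a $C^0$-open neighborhood $\mathcal N$ of $(\Phi_\circ,h_\circ)$, on which $\V<1$, with the following property. Suppose that $(\Phi,h_0)\in\mathcal N$ and $\varepsilon:=\sup|\M_\Phi(h_0)|\leq\varepsilon_0$. Then every semipositive flat metric $h_0e^\eta$ of $\Phi$ satisfies
\[
\|u\|_{L^2}\leq c\,\varepsilon,\qquad\text{where }u=\frac{|\eta|}{\sqrt{1+|\eta|}} .
\]
\end{proposition}

\begin{proof}
Choose a nonempty open set $U\subset\Sigma$, a number $\delta_0>0$ and a neighborhood $\mathcal N$ such that every pair in $\mathcal N$ has $\V\leq1-\delta_0$ on $\Sigma$ and $\W\leq1-\delta_0$ on $U$. After shrinking $\mathcal N$, the positive constants $c_1,c_2,\dots$ below are uniform on it. Given $\delta>0$, a further shrinking ensures $\W\leq1+\delta$ on $\Sigma$ without changing these constants.

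The function $x\tanh(x/2)$ is comparable to $x^2/(1+|x|)$. Moreover $|x_{jk}|\leq2|\eta|$, and $\ad A$ is uniformly injective on $\fk$. Therefore $G(\eta)\,\omega$ is comparable to $u^2$ times the background area form. The function $r\mapsto r/\sqrt{1+r}$ is $1$-Lipschitz on $[0,\infty)$, so $|du|\leq\big|d|\eta|\big|$. Theorem \ref{comparison}, with $\M_1=0$, gives
\[
c_1\int_\Sigma|du|^2+c_1\int_Uu^2-c_2\,\delta\int_\Sigma u^2\leq\varepsilon\int_\Sigma|\eta| .
\]
By the Poincar\'e inequality on the connected surface $\Sigma$, the first two terms add up to at least $3c_3\int_\Sigma u^2$. Choose $\delta=c_3/c_2$ and $\varepsilon_0=c_3$. Since $|\eta|\leq u+u^2$, we find
\[
c_3\int_\Sigma u^2\leq\varepsilon\int_\Sigma u ,
\]
and Cauchy--Schwarz concludes the proof.
\end{proof}

\subsection{The positivity wall}
For the family of \S\ref{cyclic}, let $\Lambda(t)=\max_\Sigma\W_{\Phi_t,h_t}$. This function is continuous and $\Lambda(0)=0$. It is shown in \cite{Ch}, using the asymptotics of Collier and Li \cite{CL}, that $\Lambda(t)>1$ for large $t$. Remark \ref{finite} below gives another proof. Set
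\[
t_*=\inf\{t:\Lambda(t)\geq1\},\qquad t_\sharp=\inf\{t:\Lambda(t)>1\}.
\]
Then $0<t_*\leq t_\sharp<\infty$ and $\Lambda(t_*)=\Lambda(t_\sharp)=1$.

\begin{proof}[Proof of Theorem \ref{thmB}]
i) For $t<t_*$ the metric $h_t$ is strongly positive and flat, so Theorem \ref{thmA} applies.

ii) The metric $h_{t_*}$ is semipositive and flat. By Theorem \ref{thmA}, a strongly positive flat metric of $\Phi_{t_*}$ would have to equal $h_{t_*}$. This is impossible, because $\Lambda(t_*)=1$.

iii) The pair $(\Phi_{t_\sharp},h_{t_\sharp})$ has $\W\leq1$. By Lemma \ref{cycnorm} it also has $\V<1$ everywhere, and $\W=0$ at the zeros of $q_n$. Let $\mathcal N$, $c$, $\varepsilon_0$ be given by Proposition \ref{stability} for this pair. Fix $t>t_\sharp$ with $\Lambda(t)>1$ and $(\Phi_t,h_t)\in\mathcal N$.

By continuity of $\W$ there are a disc $\Delta\subset\Sigma$, a number $r>0$ and a $C^0$-neighborhood $\mathcal O$ of $\Phi_t$ such that
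\[
\W_{\Phi,\,h_te^\eta}(p)>1\qquad\text{whenever }\Phi\in\mathcal O,\ p\in\Delta,\ |\eta(p)|\leq r .
\]
So if $h_te^\eta$ is semipositive for some $\Phi\in\mathcal O$, then $|\eta|>r$ on $\Delta$, and
\[
\|u\|_{L^2}\geq r':=r\sqrt{\operatorname{Area}(\Delta)/(1+r)} .
\]
On the other hand $\M_{\Phi_t}(h_t)=0$. By Lemma \ref{filling}, every Fock field $\Phi$ sufficiently $C^2$-close to $\Phi_t$ satisfies
\[
\Phi\in\mathcal O,\qquad(\Phi,h_t)\in\mathcal N,\qquad\sup|\M_\Phi(h_t)|<\min(\varepsilon_0,r'/c).
\]
A semipositive flat metric of such a $\Phi$ would have $\|u\|_{L^2}<r'$ by Proposition \ref{stability}, a contradiction.
\end{proof}

\section{The holonomy of flat Fock bundles}

In this section $\Phi$ is any Fock field and $h$ is a semipositive metric for it. Let $L_j$ be the $h$-orthogonal complement of $\ker A^{n-j}$ in $\ker A^{n-j+1}$. Because $A$ is $b$-symmetric, the $b$-orthogonal of $\ker A^m$ is $\ker A^{n-m}$. Hence
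\[
L_j=\ker A^{n-j+1}\cap\overline{\ker A^j}\qquad\text{and}\qquad\overline{L_j}=L_{n+1-j}.
\]
We work in local frames of unit vectors $e_j\in L_j$ with $\overline{e_j}=e_{n+1-j}$. In such a frame $b$ is the constant antidiagonal form, and $A$, $B$ are strictly lower triangular. Put
\[
w_{jk}=|A_{jk}|^2-|B_{jk}|^2,\qquad\mathcal S=\sum_{j>k}(j-k)\,w_{jk}.
\]

\subsection{A pointwise estimate}
\begin{lemma}\label{pointwise}
We have $|B|^2\leq|A|^2\leq n(n-1)\,\mathcal S$.
\end{lemma}

\begin{proof}
The first rows of $A$ and $B$ vanish. Applying $T\geq0$ to $X=y\otimes e_1^*$ therefore gives $|By|\leq|Ay|$ for every vector $y$. In particular $|B|\leq|A|$.

Fix $j>k$. Since $A$ maps $\spn(e_{j-1},\dots,e_n)$ onto $\spn(e_j,\dots,e_n)$, there is $y\in\spn(e_{j-1},\dots,e_n)$ with $A(e_k-y)=\sum_{l<j}A_{lk}e_l$. Since $B$ is divisible by $A^2$, we have $By\in\spn(e_{j+1},\dots,e_n)$. Thus $|B(e_k-y)|\leq|A(e_k-y)|$ implies $\sum_{l\leq j}|B_{lk}|^2\leq\sum_{l<j}|A_{lk}|^2$, that is,
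\begin{equation}\label{column}
|A_{jk}|^2\leq\sum_{k<l\leq j}w_{lk}.
\end{equation}

Let $\pi_m$ be the orthogonal projection onto $\spn(e_{m+1},\dots,e_n)$, for $0\leq m\leq n$. On real diagonal matrices the polarization of $T$ is
\[
T(X,X')=\sum_{l>m}w_{lm}(X_{ll}-X_{mm})(X'_{ll}-X'_{mm}).
\]
Hence $\sum_mT(\pi_m)=\mathcal S$, and the right side of \eqref{column} equals $-T(\pi_{k-1}-\pi_k,\pi_k-\pi_j)$. As $T$ is semidefinite, $T(\pi_l-\pi_m)\leq2T(\pi_l)+2T(\pi_m)\leq2\mathcal S$ for $l\neq m$. Cauchy--Schwarz gives $|A_{jk}|^2\leq2\mathcal S$, and we sum over the $n(n-1)/2$ pairs $j>k$.
\end{proof}

\subsection{An area bound}
The tensor $\mathsf g=|A|^2|dz|^2$ is a smooth Riemannian metric on $\Sigma$.

\begin{proposition}\label{area}
If $h$ is semipositive and flat, then $\operatorname{Area}(\mathsf g)\leq\frac\pi6n^5(g-1)$.
\end{proposition}

\begin{proof}
The form $A\,dz$ induces isomorphisms $L_j\cong L_{j+1}\otimes K$, and $\det E$ is trivial. So $\deg L_j=(n+1-2j)(g-1)$ and
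\[
\sum_j j\deg L_j=-\frac{n(n^2-1)}6\,(g-1).
\]
Write the adapted connection as $D=d+\gamma$, where $\gamma$ is skew-Hermitian and takes values in $\fk$. The connection induced on $L_j$ has curvature
\[
d\gamma_{jj}=(F_D)_{jj}+\sum_k\gamma_{jk}\wedge\overline{\gamma_{jk}} .
\]
Multiply by $j$, sum, and integrate. Using $\M=0$, the Chern--Weil formula becomes
\begin{equation}\label{CW}
\frac\pi3n(n^2-1)(g-1)=\int_\Sigma\Big(\mathcal S+\sum_{j<k}(k-j)\big(|\gamma'_{jk}|^2-|\gamma''_{jk}|^2\big)\Big)\,\omega .
\end{equation}

We claim that the second term of the integrand is nonnegative. For $m\geq1$, let $\Pi_m$ be the projection that keeps the entries $(j,k)$ with $k-j\geq m$. The term in question equals $\sum_{m\geq1}\big(|\Pi_m\gamma'|^2-|\Pi_m\gamma''|^2\big)$. The projection $\Pi_m$ preserves $\fk$, since $b$ is antidiagonal. Also $\Pi_mC=\Pi_mC\Pi_m$, since $A$ is lower triangular.

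By formula \eqref{dPhi} and $d_D\Phi=0$, the matrix $[A,\gamma''-C\gamma']$ is strictly lower triangular. So $\gamma''-C\gamma'$ is lower triangular, and $\V\leq1$ gives
\[
|\Pi_m\gamma''|=|\Pi_mC\,\Pi_m\gamma'|\leq|\Pi_m\gamma'| .
\]
This proves the claim. By Lemma \ref{pointwise} and \eqref{CW},
\[
\operatorname{Area}(\mathsf g)=\frac12\int_\Sigma|A|^2\omega\leq\frac\pi6n^2(n-1)(n^2-1)(g-1)\leq\frac\pi6n^5(g-1).\qedhere
\]
\end{proof}

\begin{remark}\label{finite}
If $\Lambda(t)\leq1$ in the cyclic family, then $|\beta|\leq|a_j|$ for all $j$. By \eqref{weights} and the inequality of arithmetic and geometric means, $|A|^2\geq(n-1)(t|f|)^{2/n}$. Proposition \ref{area}, whose proof does not use Section 4, then bounds $t$. Hence $\Lambda(t)>1$ for all large $t$.
\end{remark}

\subsection{The entropy bound}
We use two published results.
\begin{itemize}
\item (Katok \cite{Ka}.) For every smooth Riemannian metric of area $a$ on $\Sigma$, the number of free homotopy classes containing a loop of length at most $R$ has exponential growth rate at least $\sqrt{4\pi(g-1)/a}$.
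\item (Zhang \cite[Theorem 1.1]{Zh}.) For $n\geq3$, the $\mathrm{PSL}_n(\R)$-Hitchin component contains sequences, called internal sequences, along which $\ent$ tends to $0$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\rho$ be the holonomy of $D+\Phi+\Phi^*$. By Lemma \ref{pointwise}, every real tangent vector $\xi$ satisfies
\[
|(\Phi+\Phi^*)(\xi)|\leq2(|A|+|B|)\,|dz(\xi)|\leq4|\xi|_{\mathsf g}.
\]
Since $D$ is unitary, parallel transport around a loop of $\mathsf g$-length $R$ has operator norm at most $e^{4R}$, and so does its inverse. The class of this loop therefore has $\ell_\rho\leq8R$. Katok's theorem and Proposition \ref{area} give
\[
\ent(\rho)\geq\frac18\sqrt{\frac{24}{n^5}}>\frac12\,n^{-5/2}.
\]
For $n\geq3$, Zhang's theorem provides Hitchin representations of smaller entropy.
\end{proof}

\begin{remark}
These results do not contradict the Fock--Thomas conjecture, which is a theorem for $n=3$ \cite{No}. They show that for $n\geq3$ the conjectured diffeomorphism cannot be obtained as the holonomy of strongly positive flat metrics, however the Fock bundles representing the higher complex structures are chosen.
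\end{remark}

\end{document}
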